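\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{itemsep=2pt,topsep=3pt}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\Inf}{\mathrm{I}}
\newenvironment{procbox}
{\begin{center}\begin{tabular}{|p{0.95\textwidth}|}\hline}
{\\ \hline\end{tabular}\end{center}}

\title{\Large Constant-Time Dynamic Correspondence Coloring Needs an
Oblivious Adversary: Unconditional Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(\Delta+1)$-coloring of a dynamic graph can be maintained in constant
expected amortized time (Henzinger and Peng; Bhattacharya et al.), provided that
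the updates do not depend on the colors. We show that this proviso cannot be
removed for \emph{correspondence coloring}, the generalization in which every
edge specifies which colors of its endpoints conflict. This problem is also
solved by the greedy algorithm, one recoloring per update suffices, and it has
constant-time algorithms against an oblivious adversary. For an adaptive
adversary, and hence for deterministic algorithms, we prove the following
results without any hardness assumption:

(1) In the cell-probe model, every Las Vegas algorithm that uses at most
$2\Delta$ colors has expected worst-case update time
$\Omega(\Delta^{1/3}/\log^4\Delta)$, for $\Delta\le(\log n)^{1/14}$. Every update
fits into $O(1)$ words. With $2\Delta$ colors, this separates $O(1)$ from
$(\log n)^{\Omega(1)}$ for a problem whose output barely has to change.

(2) If the conflicts of an edge are passed as a read-only table, then the
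\emph{amortized} update time is $\Omega(\Delta/\log^3\Delta)$ for every
$\Delta<n$, even for insertions only. So the trivial $O(\Delta)$-time algorithm
is nearly optimal, and the gap between the two adversaries is as large as $O(1)$
versus $\Omega(n/\log^3 n)$.

A lower bound for ordinary $(\Delta+1)$-coloring remains open.
\end{abstract}

\section{Introduction}
A fully dynamic graph algorithm keeps a solution to a graph problem up to date
under edge insertions and deletions. For connectivity and several related
problems, P\u{a}tra\c{s}cu and Demaine~\cite{PD06} proved that this costs
$\Omega(\log n)$ cell probes per operation on $n$-vertex graphs. Vertex coloring
is one of the few basic problems that escape such bounds. Henzinger and
Peng~\cite{HP19} and, independently, Bhattacharya et al.~\cite{BGKLS22} maintain
a $(\Delta+1)$-coloring of a graph of maximum degree $\Delta$ in constant
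expected amortized time.

Both algorithms need an \emph{oblivious} adversary, which fixes the updates in
advance. An \emph{adaptive} adversary sees the current coloring before it chooses
the next update. Against such an adversary the update time has come down from
$\tilde O(n^{8/9})$~\cite{BRW25} through $\tilde O(n^{2/3})$~\cite{FH25} to
$\tilde O(\sqrt n)$~\cite{AY26,GH26}. No non-trivial lower bound is known, even
for deterministic algorithms; see the open problems in~\cite{BBFKS26,GH26}.

The obstacle is that coloring is \emph{locally fixable}~\cite{BCHN18}: a solution
always exists, and changing one vertex repairs it after an update. So a lower
bound cannot come from the size of the change in the output. It is also hard to
encode a decision problem in an output that the algorithm chooses so freely.
Bhattacharya et al.~\cite{BCHN18} pointed out this difficulty. They asked how much
randomization helps for locally fixable problems, and whether all of them admit
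polylogarithmic update time. In this paper we prove unconditional lower bounds
for a standard locally fixable coloring problem.

\subsection{Our Contributions}
In \emph{correspondence coloring}, also called DP-coloring~\cite{DP18}, every
edge $uv$ carries a permutation $\pi_{uv}$ of the palette $[q]=\{1,\dots,q\}$. A
coloring $\chi$ is proper if $\chi(v)\ne\pi_{uv}(\chi(u))$ for every edge.
Ordinary coloring is the case of identity permutations. Each neighbor rules out
one color, so for $q\ge\Delta+1$ an update can be handled deterministically in
$O(\Delta)$ time by recoloring one endpoint.

Against an oblivious adversary the permutations make no difference. The
following theorem is an adaptation of known algorithms
from~\cite{BGKLS22,BCHN18}. We prove it in Appendix~\ref{app:upper}.

\begin{theorem}\label{thm:upper}
Against an oblivious adversary, there are Las Vegas algorithms that maintain a
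proper correspondence coloring
(a) with $\Delta+1$ colors in $O(1)$ expected amortized update time, and
(b) with $q>\Delta$ colors in $O(q/(q-\Delta))$ expected worst-case update time.
\end{theorem}

Our main contribution is a lower bound in the cell-probe model. The algorithm may
use arbitrary preprocessing and computation, and it sees each update in full.

\begin{theorem}\label{thm:cell}
Let $\Delta\le(\log n)^{1/14}$ be sufficiently large and let
$\Delta+1\le q\le2\Delta$. Every Las Vegas cell-probe algorithm with word size
$O(\log n)$ that maintains a proper correspondence coloring with $q$ colors has
expected worst-case update time $\Omega(\Delta^{1/3}/\log^4\Delta)$ against an
adaptive adversary.
\end{theorem}

In this range a permutation has $o(\log n)$ bits, so an update is a word-RAM
operation with $O(1)$ words of input. Theorems~\ref{thm:upper}(b)
and~\ref{thm:cell} therefore give a separation in the standard model.

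\begin{corollary}\label{cor:sep}
For $\Delta=\lfloor(\log n)^{1/14}\rfloor$ and $q=2\Delta$, the expected
worst-case update time of Las Vegas algorithms for correspondence coloring is
$O(1)$ against an oblivious adversary and at least $(\log n)^{1/42-o(1)}$ against
an adaptive adversary.
\end{corollary}

To the best of our knowledge, this is the first super-constant cell-probe lower
bound for a coloring problem in which one recoloring per update always suffices.
We have not optimized the exponents.

For large $\Delta$, reading a permutation already takes $\Delta$ steps. A fast
algorithm must then access it by queries, as in property testing. We say that the
permutation is passed \emph{by reference} if the insertion supplies a pointer to
a read-only table. Theorem~\ref{thm:upper} holds in this setting too. Our second
contribution determines the amortized adaptive complexity here up to logarithmic
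factors.

\begin{theorem}\label{thm:ref}
Let $\Delta<n$ be sufficiently large, let $q\ge\Delta+1$, and let permutations be
passed by reference. There is an adaptive adversary that makes $\Theta(n\Delta)$
insertions and forces every Las Vegas algorithm to read, in expectation,
$\Omega(\Delta/\log^3\Delta)$ table entries per insertion on average. If
$q\le\Delta^2/\log^2\Delta$, the same holds for every algorithm whose coloring is
proper throughout with probability at least $2/3$.
\end{theorem}

Thus, when constraints are passed by reference, there is a locally fixable
problem with constant randomized update time and almost linear deterministic
update time.

We state the limits of these results. Neither lower bound applies to ordinary
coloring. In fact Theorem~\ref{thm:ref} has no analogue for ordinary
$2\Delta$-coloring, which has a deterministic algorithm with
$\mathrm{polylog}\,\Delta$ amortized update time~\cite{BCHN18}. We also do not
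know whether Theorem~\ref{thm:cell} extends to amortized time.

\subsection{Our Techniques}
(1) \emph{Forcing fresh colors.} The adversary cannot dictate the color of any
vertex. We show that it can still prevent colors from being reused. It inserts a
clique on $m$ vertices in $\Theta(m/\log^2m)$ rounds, and on each new edge it
makes two colors conflict if they were first seen in the same round. After every
round, half of the vertices must then hold a color that has not been seen at them
before. We call this an \emph{attack}. Theorem~\ref{thm:ref} follows quickly,
because fresh colors have to be checked against the old edges.

(2) \emph{Hiding an attack.} For Theorem~\ref{thm:cell} we take a sparse bipartite
graph with random permutations between \emph{senders} and \emph{receivers}.
Senders suffer short attacks, and at the end a group of receivers suffers a long
one. A receiver can avoid a conflict with a sender in two evident ways. The sender
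can leave it a message, or the receiver can look at the sender. A short attack
leaves too little time for all the messages. If many senders \emph{might} hold a
conflicting color, the receiver has no time to look at all of them.

An algorithm can also record the recent attacks in a shared buffer that every
receiver reads. We handle this with the chronogram method of Fredman and
Saks~\cite{FS89}. We attack senders in many epochs of geometrically decreasing
size, so that a typical receiver reads no cell from most epochs. The usual next
step, encoding the input in the answers, is not available. Instead we show that for
almost every sender there is \emph{another execution}, which these receivers can
hardly tell from the real one, where that sender was attacked. A Las Vegas
algorithm must be correct in all of these executions. Related arguments about
what the probed cells certify appear in~\cite{HR03}.

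(3) \emph{Many possible colors.} One epoch may contribute just one possible color
per sender, for instance if the algorithm derives all colors from a global counter.
So we have to show that different epochs contribute different colors. The
difficulty is that the colors possible for an old epoch depend on the later
epochs. We remove this dependence by first conditioning on a random number of
samples from the old epoch. This is the pinning idea of~\cite{Mon08,RT12}.

\subsection{Other Related Work}
Beimel et al.~\cite{BKMNSS22} separated oblivious from adaptive adversaries for
specially designed dynamic problems, using random oracles or cryptographic
assumptions. Bateni et al.~\cite{BEFHJMW23} gave a separation for $k$-center when
the metric is accessed through an adversarial distance oracle. This is the closest
precedent for Theorem~\ref{thm:ref}. Bernstein et al.~\cite{BBFKS26} obtained
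separations for maximal independent set (MIS) and maximal clique under
fine-grained hypotheses. Unconditional worst-case bounds for MIS are also known,
because one update can force a large part of the output to
change~\cite{CHK16,AOSS18}. That argument gives nothing for a locally fixable
problem. In graph streams, adaptivity provably increases the \emph{space} needed
for coloring~\cite{CGS22}.

\section{Preliminaries}
The graph is simple, has $n$ vertices, starts empty, and always has maximum degree
at most $\Delta$. The operations are $\mathbf{Insert}(u,v,\pi_{uv})$ and
$\mathbf{Delete}(u,v)$. We put $\pi_{vu}=\pi_{uv}^{-1}$ and say that a neighbor $u$
\emph{blocks} the color $\pi_{uv}(\chi(u))$ at $v$. A permutation is given by the
tables of $\pi_{uv}$ and $\pi_{vu}$. The coloring is explicit: $\chi(v)$ is stored
in a fixed memory cell, the \emph{color cell} of $v$. Our adversaries look only at
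color cells.

In the cell-probe model, cells and addresses have $w=O(\log n)$ bits. A
\emph{probe} reads one cell and may overwrite it. Only probes are counted, and
nothing outside the memory is kept between updates. A randomized algorithm is a
distribution over deterministic algorithms, each with its own initial memory. It is
\emph{Las Vegas} if each of them has a proper coloring after every update of every
legal sequence. Its \emph{expected worst-case update time} is at most $t$ if, for
every adversary of the given kind and every $j$, the $j$-th update takes expected
time at most $t$.

Logarithms are binary unless written $\ln$. We write $\Ent$ for entropy and $\Inf$
for mutual information. Besides the chain rule we use three standard facts.
\begin{enumerate}
\item[(F1)] Distributions with Kullback--Leibler divergence $o(1)$ have total
variation distance $o(1)$ (Pinsker's inequality).
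\item[(F2)] If $X_1,\dots,X_\ell$ are independent given $Y$, then
$\sum_p\Inf(X_p;Z\mid Y)\le\Ent(Z)$.
\item[(F3)] A random $0/1$ vector of length $J$ with at most $\varepsilon J$ ones in
expectation, $\varepsilon\le1/2$, has entropy $O(J\varepsilon\log(1/\varepsilon))$.
\end{enumerate}

\section{A Lower Bound in the Cell-Probe Model}\label{sec:cell}
In this section we prove Theorem~\ref{thm:cell}. We first describe the attack, which
is used again in Section~\ref{sec:ref}.

\subsection{Forcing Fresh Colors}
For large $m$ let $s(m)=\lfloor m/(30\ln^2m)\rfloor$. The following lemma is a routine
probabilistic construction, and its proof is in Appendix~\ref{app:deferred}.

\begin{lemma}\label{lem:schedule}
Let $s=s(m)$. The pairs of an $m$-element set can be partitioned into
$E_1,\dots,E_s$ so that, for all $0\le a<r\le s$, every independent set of the graph
$E_{a+1}\cup\dots\cup E_r$ has size at most $7s\ln m/(r-a)$.
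\end{lemma}

The attack is run on a set $b$ of $m$ vertices with no edges between them. It
alternates between observations and rounds of insertions. The color observed at $v$ in
observation $a$ is \emph{fresh} if it was not observed at $v$ in an earlier
observation. In that case we denote it by $f_v(a)$. Otherwise $f_v(a)$ is undefined.

\begin{procbox}
\textsc{Attack}$(b)$
\begin{enumerate}
\item \emph{Observation $0$:} read the colors of the vertices of $b$.
\item For $r=1,\dots,s(m)$:
\begin{enumerate}
\item \emph{Round $r$:} insert each edge $uv\in E_r$ with a permutation such that
$\pi_{uv}(f_u(a))=f_v(a)$ for all $a<r$ for which both colors are defined.
\item \emph{Observation $r$:} read the colors of the vertices of $b$.
\end{enumerate}
\end{enumerate}
\end{procbox}

The fresh colors of a vertex are distinct, so a suitable permutation exists. In this
section we take the lexicographically first one. The next lemma holds for any choice,
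and also when other insertions are interleaved with the attack.

\begin{lemma}\label{lem:fresh}
If the coloring is proper at observation $r\ge1$, then at least $m/2$ vertices of $b$
have a fresh color in that observation.
\end{lemma}
\begin{proof}
A vertex $v$ whose color is not fresh has $\chi(v)=f_v(a)$ for some $a<r$. Two vertices
with the same $a$ would violate any edge inserted between them after round $a$. So the
vertices with a given $a$ are independent in $E_{a+1}\cup\dots\cup E_r$. By
Lemma~\ref{lem:schedule}, the number of vertices without a fresh color is at most
$\sum_{j=1}^r7s\ln m/j\le14s\ln^2m<m/2$.
\end{proof}

\subsection{The Hard Instance and the Adversary}
\paragraph{Parameters.} Suppose for a contradiction that a Las Vegas algorithm has
expected worst-case update time at most $t=\lfloor\Delta^{1/3}/\log^4\Delta\rfloor$
against adaptive adversaries. Asymptotic notation refers to $\Delta\to\infty$ and is
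uniform in $n$. Let
\[
\lambda=\lceil\log^3\Delta\rceil,\qquad K=\lceil\sqrt{\log\Delta}\,\rceil,\qquad
k=t\lambda,\qquad m_1=k\lambda,\qquad m_2=km_1 .
\]
For $j=1,2$ let $s_j=s(m_j)=\Theta(m_j/\log^2\Delta)$ and $\tau_j=Ktm_j^2$. These
choices give
\begin{equation}\label{eq:params}
k=o(s_1),\qquad ks_2=\Theta(tm_2\log\Delta)=o(\Delta),\qquad
m_2=O(\Delta^{2/3}\log\Delta),\qquad \tau_1\le\tau_2\le\Delta^2/2 .
\end{equation}

\paragraph{The background graph.} Let $N$ be a multiple of $m_2$ between $n/3$ and
$n/2$. We use $N$ \emph{senders}, divided into $N_1=N/m_1$ blocks of size $m_1$, and $N$
\emph{receivers}, divided into $N_2=N/m_2$ blocks of size $m_2$. A random graph with
random permutations has the following properties; see Appendix~\ref{app:deferred}.

\begin{lemma}\label{lem:graph}
There is a bipartite graph $G_0$ between senders and receivers, with maximum degree at
most $\Delta/2$ and a permutation on every edge, such that:
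\begin{enumerate}
\item[(a)] Any $x\le N/\Delta^6$ blocks span at most $2x$ edges.
\item[(b)] Suppose that at least $N/5$ senders $u$ are given sets $S(u)$ of at least $k/4$
colors, and at least $N/5$ receivers $v$ are given sets $T(v)$ of at least $s_2/4$ colors.
Then $\Omega(Nks_2)$ edges $uv$ between these vertices satisfy
$\pi_{uv}(S(u))\cap T(v)\ne\emptyset$.
\end{enumerate}
\end{lemma}

Two blocks are \emph{adjacent} if an edge of $G_0$ joins them. A block is adjacent to at
most $m_2\Delta\le\Delta^2$ blocks.

\paragraph{The epochs.} Let $L=\Delta^{13}$, $\Lambda=\lceil\log n\rceil$, and
$\ell_i=\Lambda^{5(L-i+1)}$ for $i\in[L]$. Since $L\le(\log n)^{13/14}$, we have
$\sum_i\ell_i=n^{o(1)}$.

\begin{procbox}
\textbf{The adversary}
\begin{enumerate}
\item Insert the edges of $G_0$.
\item For $i=1,\dots,L$, run \emph{epoch $i$}:
\begin{enumerate}
\item Draw $r_i\in[s_1]$ uniformly at random.
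\item Draw $\ell_i$ sender blocks independently and uniformly. Discard a draw if the same
block was drawn before, in this epoch or an earlier one.
\item Run \textsc{Attack} on the remaining blocks in lockstep: observation $0$ for all of
them, then round $1$ for all of them, and so on. Stop after observation $r_i$.
\end{enumerate}
\end{enumerate}
\end{procbox}

Afterwards the adversary may run a full attack on one receiver block. All degrees stay
below $\Delta/2+m_2\le\Delta$.

From now on we count the adversary's observations as probes too. Once its random draws
are fixed, every epoch occupies a fixed range of updates. An attack on $m$ vertices has at
most $m^2/2$ updates and reads at most $m^2/2$ colors. Hence epoch $i$ makes at most
$\ell_itm_1^2$ probes in expectation, and the final attack makes at most $tm_2^2$.

\subsection{The Analysis}
\paragraph{Removing an epoch.} Let $M_i$ be the memory after epoch $i$, and $M_0$ the
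memory before epoch $1$. We define:
\begin{enumerate}
\item $Y_i$ consists of the deterministic algorithm that was drawn, the execution before
epoch $i$, and $r_i$. It also includes the auxiliary random choices that
Lemma~\ref{lem:colors} makes for earlier epochs; these do not influence the execution.
\item $Z_i$ is the set of cells probed after epoch $i$ and up to the end of epoch $L$,
together with their contents in $M_L$.
\item $W_i$ is the set of cells probed in epoch $i$ and in no later epoch.
\item $M_i^*$ is $M_{i-1}$ with the contents from $Z_i$ written into it.
\end{enumerate}
The memory $M_i^*$ is determined by $(Y_i,Z_i)$, and it agrees with $M_L$ outside $W_i$.
The sets $W_i$ are pairwise disjoint. Also
$\E|Z_i|\le tm_1^2\sum_{j>i}\ell_j$ and $tm_1^2\le\Lambda$, and $Z_i$ has a prefix-free
description of $(2w+1)|Z_i|+1$ bits. Therefore
\begin{equation}\label{eq:Z}
\E|Z_i|=O(\ell_i/\Lambda^4)\qquad\text{and}\qquad\Ent(Z_i)=O(\ell_i/\Lambda^3).
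\end{equation}

\paragraph{Tests.} To \emph{test} a receiver block $g$ on a memory $M$, simulate the
algorithm on \textsc{Attack}$(g)$ starting from $M$. Cut the simulation off after $\tau_2$
probes, or if it meets an invalid state. The test is \emph{complete} if it is not cut off.
Let $Q(g,M)$ be the set of cells it probes, so $|Q(g,M)|\le\tau_2$. The tests on two
memories proceed identically until they probe a cell in which the memories differ. Hence
\[
V_i:=\{g: Q(g,M_L)\cap W_i\ne\emptyset\}=\{g: Q(g,M_i^*)\cap W_i\ne\emptyset\},
\]
and for $g\notin V_i$ the tests on $M_L$ and $M_i^*$ coincide. Every block lies in at most
$\tau_2$ of the sets $V_i$. So at least $L/2$ epochs satisfy
\begin{equation}\label{eq:V}
\E|V_i|\le(2\tau_2/L)N_2\le\varepsilon N_2,\qquad\text{where }\varepsilon=\Delta^{-11}.
\end{equation}
We fix a set $\mathcal I$ of $k$ such epochs.

\paragraph{Hidden blocks.} A cell is \emph{popular} for epoch $i$ if it lies in
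$Q(g,M_i^*)$ for more than $N/(\ell_i\Delta^8)$ receiver blocks $g$. For a sender block $b$,
let $Q_i[b]$ be the union of the sets $Q(g,M_i^*)$ over all $g$ adjacent to $b$. Both
notions depend only on $(Y_i,Z_i)$. We call $b$ \emph{hidden} in epoch $i$ if
\begin{enumerate}
\item[(H1)] $b$ is attacked in epoch $i$ and all its color cells lie in $W_i$, and
\item[(H2)] $W_i\cap Q_i[b]$ has at most $\tau_1$ cells, none of which is popular.
\end{enumerate}
The set in (H2) contains all the cells through which a neighbor of $b$ could first notice
epoch $i$. The first key lemma says that most attacked blocks are hidden.

\begin{lemma}\label{lem:hidden}
Let $i\in\mathcal I$ and let $p\in[\ell_i]$ be uniformly random. With probability
$1-o(1)$, the $p$-th block drawn in epoch $i$ is hidden in epoch $i$.
\end{lemma}

Let $b$ be any sender block and let $c\colon b\to[q]$. We call $(b,c)$ \emph{possible for
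epoch $i$} if there is an execution with the same $Y_i$ and $Z_i$ as the actual one, in
which $b$ is hidden in epoch $i$ and has the coloring $c$ at the end of that epoch. Such an
execution is a \emph{witness}. It uses the same deterministic algorithm, but the adversary's
draws from epoch $i$ on may be different. The set of possible pairs is determined by
$(Y_i,Z_i)$. The second key lemma provides many distinct possible colors for a typical
sender.

\begin{lemma}\label{lem:colors}
One can define random colorings $c_i$ of all senders, for $i\in\mathcal I$, jointly with
the execution, so that the following holds. For every $i\in\mathcal I$ and a uniformly
random sender $u$ with block $b$:
\begin{enumerate}
\item[(a)] with probability $1-o(1)$, the pair $(b,c_i|_b)$ is possible for epoch $i$;
\item[(b)] with probability at least $1/2-o(1)$, we have $c_i(u)\ne c_j(u)$ for all
$j\in\mathcal I$ with $j<i$.
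\end{enumerate}
\end{lemma}

We prove the two lemmas in Sections~\ref{sec:hidden} and~\ref{sec:colors}. First we derive
the theorem.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:cell}}]
For a sender $u$ in block $b$ let
\[
S(u)=\{c_i(u): i\in\mathcal I\text{ and }(b,c_i|_b)\text{ is possible for epoch }i\}.
\]
By Lemma~\ref{lem:colors}, the average of $|S(u)|$ over all senders has expectation at least
$(1/2-o(1))k$. It never exceeds $k$, so it is at least $2k/5$ with probability $\Omega(1)$.

Call a receiver block $g$ \emph{good} if its test on $M_L$ is complete and $g\notin V_i$ for
all $i\in\mathcal I$. By Markov's inequality and~\eqref{eq:V}, the expected fraction of blocks
that are not good is at most $1/K+k\varepsilon=o(1)$. So we can fix an outcome in which the
average of $|S(u)|$ is at least $2k/5$ and at least $9/10$ of the receiver blocks are good.

In this outcome at least $N/5$ senders have $|S(u)|\ge k/4$. For a good block $g$ write
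$Q(g)=Q(g,M_L)$. For $v\in g$ let $T(v)$ be the set of fresh colors of $v$ in observations
$1,\dots,s_2$ of the test. By Lemma~\ref{lem:fresh}, $|T(v)|$ is at least $s_2/2$ on average
over $g$, and it is at most $s_2$. So at least a third of the vertices of $g$ have
$|T(v)|\ge s_2/4$. This gives more than $N/5$ such receivers in total.

Call an edge $uv$ of $G_0$ \emph{dangerous} if $v$ lies in a good block and
$\pi_{uv}(S(u))\cap T(v)\neq\emptyset$. By Lemma~\ref{lem:graph}(b) and~\eqref{eq:params}, the
number of dangerous edges is
\begin{equation}\label{eq:many}
\Omega(Nks_2)=\Omega(Ntm_2\log\Delta).
\end{equation}

We now bound this number from above. For every $i\in\mathcal I$ and $b$ such that $(b,c_i|_b)$
is possible for epoch $i$, fix a witness. Let $W_{i,b}$ be the set $W_i\cap Q_i[b]$ of that
witness.

\begin{claim}\label{claim:cover}
Let $uv$ be a dangerous edge with $u\in b$ and $v\in g$. Then $Q(g)\cap W_{i,b}\ne\emptyset$ for
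some $i\in\mathcal I$.
\end{claim}
\begin{proof}
Choose $i$ such that $(b,c_i|_b)$ is possible and $\pi_{uv}(c_i(u))\in T(v)$. Let $W'$ be the set
$W_i$ of the witness and let $M'$ be its final memory. The witness has the same $M_i^*$ as the
actual execution, so $M'$ agrees with $M_i^*$ outside $W'$.

Since $g$ is good, $Q(g)=Q(g,M_i^*)\subseteq Q_i[b]$. If $Q(g)$ misses $W_{i,b}$, it therefore
misses $W'$. Then the tests of $g$ on $M_L$, $M_i^*$ and $M'$ all coincide. Continue the witness
with \textsc{Attack}$(g)$, which is a legal sequence of updates. At some observation $v$ has the
color $\pi_{uv}(c_i(u))$. By (H1) the color cell of $u$ lies in $W'$, so it is probed neither after
epoch $i$ nor during this attack. Thus $u$ still has the color $c_i(u)$, and the edge $uv$ is
violated. This is impossible for a Las Vegas algorithm.
\end{proof}

Consider a cell $z$ that lies in some $W_{i,b}$. Let $R_z$ be the set of good blocks $g$ with
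$z\in Q(g)$. Let $A_z$ be the set of sender blocks $b$ that are adjacent to a block of $R_z$ and
have $z\in W_{i,b}$ for some $i$. By (H2), $z$ is unpopular for some $i\in\mathcal I$. Good blocks
satisfy $Q(g)=Q(g,M_i^*)$, so $|R_z|\le N/(\ell_i\Delta^8)$. Hence
$|A_z|+|R_z|\le(\Delta^2+1)|R_z|\le N/\Delta^6$, and Lemma~\ref{lem:graph}(a) applies to
$A_z\cup R_z$.

By Claim~\ref{claim:cover}, every dangerous edge joins $A_z$ to $R_z$ for some $z$. So the number
of dangerous edges is at most
\[
2\sum_z(|A_z|+|R_z|)\le2(kN_1\tau_1+N_2\tau_2)=2KNt(km_1+m_2)=4KNtm_2 .
\]
Since $K=o(\log\Delta)$, this contradicts~\eqref{eq:many} for large $\Delta$.
\end{proof}

\subsubsection{Most Attacked Blocks Are Hidden: Proof of Lemma~\ref{lem:hidden}}
\label{sec:hidden}
Fix $i\in\mathcal I$ and write $\ell,Y,Z$ for $\ell_i,Y_i,Z_i$. Let $b_1,\dots,b_\ell$ be the
blocks drawn in epoch $i$. They are independent and uniform given $Y$.

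\paragraph{Condition (H1).} A draw is discarded with probability at most
$\sum_j\ell_j/N_1=o(1)$. The other draws give distinct blocks, and the observations of epoch $i$
probe their color cells. At most $|Z|$ of these blocks have a color cell that is probed later, and
$\E|Z|=o(\ell)$ by~\eqref{eq:Z}. So (H1) holds for $b_p$ with probability $1-o(1)$.

\paragraph{The popular cells reveal little.} The $N_2$ tests on $M_i^*$ probe at most $\tau_2$
cells each. So the number of popular cells is at most
\[
\tau_2N_2\cdot\ell\Delta^8/N\le\ell\Delta^{10}=:J .
\]
Let $W^+$ be the set of popular cells in $W_i$. A test that probes a cell of $W^+$ belongs to a block
of $V_i$, so the same count gives $|W^+|\le J|V_i|/N_2$. By~\eqref{eq:V}, $\E|W^+|\le\varepsilon J$.
The popular cells are determined by $(Y,Z)$. Given these, $W^+$ is described by a $0/1$ vector of
length $J$ with $|W^+|$ ones. By (F3) and~\eqref{eq:Z},
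\[
\Ent(Z,W^+\mid Y)=O(\ell/\Lambda^3)+O(\ell\log\Delta/\Delta)=o(\ell).
\]
The chain rule now gives
\[
\frac1\ell\sum_{p=1}^\ell\Inf(b_p;\,Z,W^+\mid Y,b_1,\dots,b_{p-1})=o(1).
\]
By (F1), for uniform $p$ the distribution of $(p,Y,Z,W^+,b_1,\dots,b_{p-1},b_p)$ changes by $o(1)$
in total variation if we replace $b_p$ by an independent uniform sender block $b^\circ$.

\paragraph{Condition (H2).} Call the index $p$ \emph{exposed} if $Q_i[b_p]$ contains
\begin{enumerate}
\item[(i)] a cell of $W^+$, or
\item[(ii)] an unpopular cell that also lies in $Q_i[b_{p'}]$ for some $p'<p$.
\end{enumerate}
This event is determined by the tuple above, so it suffices to bound its probability with $b^\circ$
in place of $b_p$.

In case (i), $b^\circ$ is adjacent to a block of $V_i$. This has probability at most
$\Delta^2\E|V_i|/N_1\le\Delta^2\varepsilon=o(1)$. For case (ii), the sets $Q_i[b_{p'}]$ contain at
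most $\ell\Delta^2\tau_2\le\ell\Delta^4$ cells in total. An unpopular cell lies in $Q_i[b]$ for at
most $\Delta^2\cdot N/(\ell\Delta^8)$ blocks $b$. So at most $N/\Delta^2$ blocks satisfy (ii), and
its probability is at most $m_1/\Delta^2=o(1)$. Hence $p$ is exposed with probability $o(1)$.

For the indices $p$ that are not exposed, the sets $W_i\cap Q_i[b_p]$ contain no popular cell, by
(i). They are then pairwise disjoint, by (ii). So at most $|W_i|/\tau_1$ of them have more than
$\tau_1$ cells. Finally $\E|W_i|/\tau_1\le\ell tm_1^2/\tau_1=\ell/K=o(\ell)$. Thus (H2) also holds
for $b_p$ with probability $1-o(1)$. \qed

\subsubsection{Finding Distinct Possible Colors: Proof of Lemma~\ref{lem:colors}}
\label{sec:colors}
We define the colorings $c_i$ in increasing order of $i\in\mathcal I$, and keep the notation
$\ell,Y,Z,b_1,\dots,b_\ell$. Recall that $Y$ includes the colorings $c_j$ with $j<i$.

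\paragraph{Definition of $c_i$.} Let $\ell'=\ell/\Lambda^2$. Draw $p_1,\dots,p_{\ell'}\in[\ell]$ and
$\kappa\in[\ell']$ uniformly and independently. Let $X_h$ be the pair consisting of the block
$b_{p_h}$ and its coloring at the end of epoch $i$. Put
\[
P=(\kappa,X_1,\dots,X_{\kappa-1})\qquad\text{and}\qquad X=X_\kappa=(B,C).
\]
For every sender block $b$, draw $c_i|_b$ from the conditional distribution of $C$ given $Y$, $P$
and $B=b$, using new randomness. If $B=b$ has conditional probability zero, use a fixed coloring.
Note that $c_i$ is independent of $Z$ given $(Y,P)$.

\paragraph{Comparison with a real block.} Let $b^\circ$ be an independent uniform sender block and
let $X^\circ=(b^\circ,c_i|_{b^\circ})$. We show that
\begin{equation}\label{eq:tv}
(Y,Z,X)\text{ and }(Y,Z,X^\circ)\text{ have total variation distance }o(1).
\end{equation}
Given $(Y,P,Z)$, the variable $X^\circ$ equals $(b,c)$ with probability
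$\Pr[C=c\mid Y,P,B=b]/N_1$. So the likelihood ratio of $X$ to $X^\circ$ at $(b,c)$ is
\[
\frac{\Pr[X=(b,c)\mid Y,P,Z]}{\Pr[X=(b,c)\mid Y,P]}\cdot\frac{\Pr[B=b\mid Y,P]}{1/N_1}.
\]
Since $B$ is uniform given $Y$, the divergence of $(Y,P,Z,X)$ from $(Y,P,Z,X^\circ)$ equals
\[
\Inf(X;Z\mid Y,P)+\Inf(B;P\mid Y).
\]
By the chain rule and~\eqref{eq:Z}, the first term is
\[
\frac1{\ell'}\sum_{h=1}^{\ell'}\Inf(X_h;Z\mid Y,X_1,\dots,X_{h-1})\le\frac{\Ent(Z)}{\ell'}
=O(1/\Lambda).
\]
For the second term, the index $p_\kappa$ is independent of $(Y,P,b_1,\dots,b_\ell)$, and $B$ is
independent of $p_\kappa$ given $Y$. Each $X_h$ has $O(\log n+m_1\log q)=O(\Lambda)$ bits. By (F2),
\[
\Inf(B;P\mid Y)\le\Inf(B;P\mid Y,p_\kappa)=\frac1\ell\sum_{p=1}^\ell\Inf(b_p;P\mid Y)
\le\frac{\Ent(P)}\ell=O\Big(\frac{\ell'\Lambda}{\ell}\Big)=O(1/\Lambda).
\]
Now~\eqref{eq:tv} follows from (F1).

\paragraph{Part (a).} By Lemma~\ref{lem:hidden}, $B$ is hidden with probability $1-o(1)$. In that
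case $X$ is possible, with the actual execution as its witness. The set of possible pairs depends
only on $(Y,Z)$. So by~\eqref{eq:tv}, $X^\circ$ is possible with probability $1-o(1)$.

\paragraph{Part (b).} Let $F(u)=\{c_j(u):j\in\mathcal I,\ j<i\}$. These sets have fewer than $k$
elements and are fixed before $r_i$ is drawn. Imagine that epoch $i$ runs for all $s_1$ rounds. The
actual epoch is the prefix of this run up to observation $r_i$, and $r_i$ is uniform and
independent of the run and of the sets $F(u)$.

Consider a block attacked in this run. By Lemma~\ref{lem:fresh}, it has at least $s_1m_1/2$ pairs
$(u,r)$ with $r\in[s_1]$ such that $u$ has a fresh color in observation $r$. The fresh colors of a
vertex are distinct, so at most $km_1$ of these pairs have their color in $F(u)$. The draw $p_\kappa$
is discarded with probability $o(1)$. Hence a uniform vertex $u\in B$ satisfies $C(u)\notin F(u)$
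with probability at least $1/2-k/s_1-o(1)=1/2-o(1)$. The fraction of such vertices in $B$ is a
function of $(Y,X)$. By~\eqref{eq:tv} the same bound holds for $X^\circ$, which is (b). \qed

\section{An Amortized Lower Bound for All Degrees}\label{sec:ref}
In this section permutations are passed by reference, and we count only the table entries that the
algorithm reads.

\subsection{High-Level Ideas}
An attack on $\Delta+1$ vertices has $O(\Delta^2)$ insertions and $\Theta(\Delta/\log^2\Delta)$
rounds. After each of the later rounds, many edges have fresh colors at both ends. The adversary
has prescribed nothing about these colors, so the algorithm has to consult the table of each such
edge. One table entry helps in at most two rounds.

\subsection{The Analysis}
\begin{proof}[\textbf{Proof of Theorem~\ref{thm:ref}}]
Let $m=\Delta+1$ and $s=s(m)$. The adversary runs \textsc{Attack} on $\lfloor n/m\rfloor$ disjoint
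sets of $m$ vertices, one after another. It chooses each permutation uniformly and independently
among those that the attack allows. It suffices to show that, for each attack, with probability at
least $1/2$ the algorithm reads $\Omega(m^3/\log^3m)$ entries of the tables of that attack.

A \emph{link} of an edge $uv$ is a pair $(a,\pi_{uv}(a))$. Reading an entry of either table of the
edge reveals one link. For $s/2<r\le s$, call an edge of $E_1\cup\dots\cup E_r$ \emph{$r$-fresh} if
both its endpoints have fresh colors in observation $r$. By Lemma~\ref{lem:schedule}, this graph has
independence number at most $\alpha=14\ln m$. By Tur\'an's theorem, any $x$ of its vertices span at
least $x^2/(2\alpha)-x/2$ edges. So by Lemma~\ref{lem:fresh}, if the coloring is proper at observation
$r$, there are at least $2D$ $r$-fresh edges, for some fixed $D=\Theta(m^2/\log m)$.

An $r$-fresh edge $uv$ is \emph{checked} if, by observation $r$, the algorithm has read its link with
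first coordinate $f_u(r)$ or its link with second coordinate $f_v(r)$. Condition on the algorithm's
coins and on all the entries that it has read by observation $r$. This fixes all observed colors, and
hence all the links prescribed by the attack. For each edge, the links that are neither prescribed nor
read form a uniformly random bijection between the remaining colors, independently for different
edges. If an $r$-fresh edge $uv$ is unchecked, then $f_u(r)$ and $f_v(r)$ are among the remaining
colors, because the prescribed links involve only colors from earlier observations. So each unchecked
$r$-fresh edge is violated with conditional probability at least $1/q$, independently of the others.

For a Las Vegas algorithm, all $r$-fresh edges are therefore checked, with probability $1$. For an
algorithm that may err, consider the first $r>s/2$, if there is one, with at least $D$ unchecked
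$r$-fresh edges. The probability that this $r$ exists and the coloring is proper at observation $r$ is
at most $e^{-D/q}$. This is $o(1)$ when $q\le\Delta^2/\log^2\Delta$. In both cases, with probability at
least $2/3-o(1)\ge1/2$, every $r$ with $s/2<r\le s$ has at least $D$ checked $r$-fresh edges.

A link $(a,a')$ of $uv$ can check this edge for at most two values of $r$: the one with $f_u(r)=a$ and
the one with $f_v(r)=a'$. Hence the algorithm has read at least $sD/4=\Omega(m^3/\log^3m)$ entries.
\end{proof}

\newpage
\appendix
\begin{center}\huge\bf Appendix\end{center}

\section{Constant Update Time against an Oblivious Adversary}\label{app:upper}
We prove Theorem~\ref{thm:upper}. Both algorithms take $O(nq)$ preprocessing time and locate edges by
hashing. They access a permutation only through single table entries, so it does not matter how it is
passed. A deletion changes no color.

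\subsection{Amortized Time with $\Delta+1$ Colors}
The algorithm and its charging argument are those of~\cite{BGKLS22}, with blocked colors in place of
the colors of neighbors.

\paragraph{Data structures.} Each vertex $v$ has a level $h(v)\ge0$, initially $0$. Let $d_v(j)$ be the
number of its neighbors of level less than $j$. The vertex keeps one list of its neighbors of level
less than $h(v)$, and one list for each level $j\ge h(v)$. For each color it counts the neighbors of
level at least $h(v)$ that block this color. The colors with count zero are kept in a list
$\mathcal C_v$, which has more than $d_v(h(v))$ entries.

An edge update changes these structures in $O(1)$ time. Moving $v$ from level $h$ to level $h'$ and
changing its color involves only neighbors of level at most $j=\max\{h,h'\}$. It takes
$O(1+j+d_v(j+1))$ time. If an inserted edge is violated, we call \textsc{Recolor} on the endpoint that
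was colored more recently. The initial colors are assigned in an arbitrary order.

\begin{procbox}
\textsc{Recolor}$(v)$, where $h=h(v)$
\begin{enumerate}
\item If $d_v(h+1)<4^{h+1}$, give $v$ an unblocked color from the first $d_v(h)+1$ entries of
$\mathcal C_v$, move $v$ to level $0$, and return.
\item Otherwise move $v$ to the smallest level $h'>h$ with $d_v(h'+1)<4^{h'+1}$. Let $d=d_v(h')$.
Among the first $d+1$ entries of $\mathcal C_v$, choose uniformly a color blocked by at most one
neighbor, and give it to $v$. If a neighbor $u$ blocks it, call \textsc{Recolor}$(u)$.
\end{enumerate}
\end{procbox}

In Step 2 we have $d\ge4^{h'}$, there are more than $d/2$ colors to choose from, and $u$ has level
less than $h'$. Step 2 raises a level and levels are bounded, so the recursion ends, with a proper
coloring.

\paragraph{Running time.} A \emph{period} of $v$ runs from one call of \textsc{Recolor}$(v)$ to the
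next, or to the end of the sequence. Its weight is $4^h$, where $h$ is the level of $v$ during the
period. Apart from recursion, a call takes time proportional to the weights of the periods that it ends
and starts. Consider $T$ updates, and let $\Phi$ be the total weight of the periods of positive level.
Each update starts at most one period of level $0$, so the total time is $O(T+\Phi)$.

A period of $v$ at level $h\ge1$ is \emph{short} if one of the next $4^{h-1}$ edges inserted at $v$ is
violated on insertion and directly triggers the call that ends the period. In this event the other
endpoint has not been recolored since $v$ chose its color. The future edges and permutations are
fixed, so each of these edges accounts for just one choice of $v$. Hence, given the past, a period is
short with probability at most $4^{h-1}/(4^h/2)=1/2$. So $\E\Phi$ is at most twice the expected weight
of the periods of positive level that are not short. Each of these is of one of three kinds:
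\begin{enumerate}
\item It is ended by a recursive call. The caller has just started a period of at least four times the
weight and makes only one such call. These periods weigh at most $\Phi/4$.
\item It contains at least $4^{h-1}$ insertions at $v$. These periods weigh at most $8T$.
\item It is the last period of $v$. At least $4^h$ edges have then been inserted at $v$, so these
periods weigh at most $2T$.
\end{enumerate}
Thus $\E\Phi\le2(\E\Phi/4+10T)$, which gives $\E\Phi\le40T$. This proves part (a).

\subsection{Expected Worst-Case Time}
We combine the warm-up algorithm of~\cite{BCHN18} with random resets, in the spirit of~\cite{BFH19}.
Let $\sigma=q-\Delta$. We may assume $\sigma\ge8$, since otherwise the greedy algorithm suffices. To
recolor a vertex, give it a uniformly random unblocked color. There are at least $\sigma$ choices, and
this takes $O(q)$ time. Initially all vertices are recolored, one by one. When $uv$ is inserted, each
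endpoint tosses a coin with heads probability $\rho=4/\sigma$. We recolor $u$ if the edge is violated
or its coin shows heads. Then we recolor $v$ if its coin shows heads.

We show by induction that each edge $uv$ is violated on insertion with probability at most
$x=8/\sigma$. Suppose that it is violated and that $v$ was recolored more recently than $u$. At that
recoloring $v$ chose the single color $\pi_{uv}(\chi(u))$, and all its coins since then showed tails.
The probability that this was the initial recoloring is at most $1/\sigma$. The probability that it
happened at a given earlier insertion, followed by $j$ further insertions at $v$ before $uv$, is at
most $(x+\rho)\sigma^{-1}(1-\rho)^j$. Summing over $j$ and over the two endpoints gives
\[
2\Big(\frac1\sigma+\frac{x+\rho}{\rho\sigma}\Big)=\frac4\sigma+\frac x2=x .
\]
So every update takes expected time $O(1+q(x+\rho))=O(q/\sigma)$. This proves part (b).

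\section{Deferred Proofs from Section~\ref{sec:cell}}\label{app:deferred}
\begin{proof}[\textbf{Proof of Lemma~\ref{lem:schedule}}]
Put every pair into a uniformly random class. Fix $a<r$, and let $j=r-a$ and
$y=\lceil6s\ln m/j\rceil+1\ge2$. The graph $E_{a+1}\cup\dots\cup E_r$ contains each pair independently
with probability $j/s$. So it has an independent set of size $y$ with probability at most
\[
m^y\exp\Big(-\frac js\cdot\frac{y(y-1)}2\Big)\le m^{-2y}\le m^{-4}.
\]
There are at most $m^2$ choices of $(a,r)$, and $y-1\le7s\ln m/j$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:graph}}]
Join each sender and receiver independently with probability $p=\Delta/(4N)$, and give each edge an
independent uniform permutation. Random permutations are a standard source of hard instances for
correspondence coloring~\cite{Ber16}.

(a) There are at most $N$ blocks, and $x$ blocks contain at most $(xm_2)^2$ pairs. The probability that
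some $x\le N/\Delta^6$ blocks span at least $2x$ edges is at most
\[
\Big(\frac{eN}x\Big)^x\Big(\frac{e(xm_2)^2p}{2x}\Big)^{2x}
\le\Big(\frac{exm_2^4\Delta^2}N\Big)^x\le\Big(\frac{em_2^4}{\Delta^4}\Big)^x\le\Delta^{-x},
\]
by~\eqref{eq:params}. The sum over $x\ge1$ is $o(1)$.

(b) It suffices to consider sets of sizes exactly $y_1=\lceil k/4\rceil$ and $y_2=\lceil s_2/4\rceil$.
We have $y_1\le y_2$, and $y_1y_2\le q$ by~\eqref{eq:params}. A uniform permutation maps some color of
$S(u)$ into $T(v)$ with probability at least $1-(1-y_2/q)^{y_1}\ge y_1y_2/(2q)$. Fix the vertices and
their sets. The number of edges counted in (b) is then a sum of independent indicators, with mean at
least
\[
\frac{N^2}{25}\cdot p\cdot\frac{y_1y_2}{2q}\ge\frac{Nks_2}{6400}=:\mu ,
\]
where we used $q\le2\Delta$. By a Chernoff bound it is below $\mu/2$ with probability at most
$e^{-\mu/8}$. The number of choices of the vertices and sets is at most
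$4^Nq^{N(y_1+y_2)}=\exp(O(Ns_2\log\Delta))=\exp(o(\mu))$. So with probability $1-o(1)$, every choice
has at least $\mu/2$ such edges.

Finally, delete all edges at vertices of degree more than $\Delta/2$. The mean degree is $\Delta/4$, so
the expected number of deleted edges is at most $N\Delta e^{-\Omega(\Delta)}=o(N)$. With probability
$1-o(1)$ we delete at most $N=o(\mu)$ edges, and both properties survive.
\end{proof}

\end{document}
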